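\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\frf{\mathfrak f}
\newcommand\frg{\mathfrak g}
\newcommand\frh{\mathfrak h}
\newcommand\frk{\mathfrak k}
\newcommand\frn{\mathfrak n}
\newcommand\frp{\mathfrak p}
\newcommand\frs{\mathfrak s}
\newcommand\fru{\mathfrak u}
\newcommand\ad{\operatorname{ad}}
\newcommand\gr{\operatorname{gr}}

\begin{document}

\title[Complex structures on free nilpotent and Iwasawa algebras]
{Complex structures on free nilpotent Lie algebras\\ and on Iwasawa nilradicals}
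\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the existence problem for complex structures on free nilpotent Lie algebras.
An even-dimensional product of an abelian algebra and the free $c$-step nilpotent Lie
algebra on $r$ generators has a complex structure if and only if $r\not\equiv2\pmod4$ or
$c\le7$. We also solve the problem for the nilpotent Iwasawa subalgebra of every real
simple Lie algebra, apart from three exceptional real forms. In particular, the nilradical
of a Borel subalgebra of a split real simple Lie algebra other than $\mathfrak{sl}(2,\R)$
and $\mathfrak{sl}(3,\R)$ has no complex structure, even after adding an abelian factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
An endomorphism $J$ of a real Lie algebra $\frg$ with $J^2=-\mathrm{Id}$ is called a
\emph{complex structure} when
\begin{equation}\label{Nij}
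J\big([X,Y]-[JX,JY]\big)=[JX,Y]+[X,JY],\qquad X,Y\in\frg .
\end{equation}
For nilpotent $\frg$, these are the invariant complex structures on the associated
nilmanifolds, and it is a basic problem to decide for which $\frg$ they exist.
Salamon \cite{S} gave the answer in dimension six. In higher dimensions there are
obstructions coming from the central series: Goze and Remm \cite{GR} excluded the filiform
algebras, Millionshchikov \cite{Mi} obtained restrictions on the descending central series,
and Latorre, Ugarte and Villacampa \cite{LUV} on the ascending one. For $2$-step algebras,
Barberis \cite{B} found a structural characterization, and Barberis, Moroianu and
Tolcachier \cite{BMT} recently completed the classification in dimension eight. As pointed
out in \cite{BMT}, no general existence criterion is known in higher dimensions.

Two classical families contain nilpotent Lie algebras of arbitrarily large step: the free
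nilpotent Lie algebras, and the nilradicals of parabolic subalgebras of simple Lie algebras.
The existence of symplectic structures was decided for the first family by del Barco
\cite{dB}, and for the second one, in the split case, by Cagliero and del Barco \cite{CdB}.
Ad-invariant metrics on free nilpotent Lie algebras are treated in \cite{dBO}.
Much less is known about complex structures. The closest result is due to Barberis
\cite[Proposition~4.9]{B}, who proved that every even-dimensional free $2$-step nilpotent
Lie algebra has one. To our knowledge, the problem was open for free nilpotent algebras of
higher step and for the strictly upper triangular matrices, apart from low-dimensional cases.

Our aim is to settle it for all free nilpotent Lie algebras and for the nilradicals of
minimal parabolic subalgebras. We allow an abelian factor $\R^l$, so that odd-dimensional
algebras are covered as well. (By \cite[Theorem~1]{BMT} the answer does not change when
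$l$ is replaced by $l+2$, although we will not need this fact.) The paper is organized as
follows.

\smallskip
Section~\ref{sec:prelim} contains two tools. One is a reduction to the kernel of a
derivation, along the lines of Samelson's construction \cite{Sam}. The other attaches graded
subalgebras to a complex structure on a filtered Lie algebra.

In Section~\ref{sec:free} we study the free $c$-step nilpotent Lie algebra $\frf_{r,c}$ on
$r$ generators. Theorem~\ref{thm:free} states that an even-dimensional product
$\frf_{r,c}\times\R^l$ admits a complex structure if and only if $r\not\equiv2\pmod 4$ or
$c\le7$. Hence the result of \cite{B} persists up to step seven and fails in step eight.
The obstruction comes from the parities of the dimensions of the first seven layers.

Section~\ref{sec:iwasawa} deals with the nilpotent part $\frn$ of the Iwasawa decomposition
of a real simple Lie algebra $\frs$. Theorem~\ref{thm:iwasawa} states that an
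even-dimensional product $\frn\times\R^l$ admits a complex structure if and only if
$\frs\cong\mathfrak{sl}(3,\R)$ or the positive restricted roots of odd multiplicity are
pairwise orthogonal. The theorem covers all classical and all split real forms. It leaves
out exactly three algebras, $\mathfrak e_{6(2)}$, $\mathfrak e_{7(-5)}$ and
$\mathfrak e_{8(-24)}$, which we have not been able to decide.

\section{Complex structures, derivations and filtrations}\label{sec:prelim}

\noindent
In this section we collect the general facts used later. Passing to the
$\sqrt{-1}$-eigenspace, a complex structure on $\frg$ is the same as a complex subalgebra
$\frp\subset\frg_\C$ with $\frg_\C=\frp\oplus\bar\frp$. Even-dimensional abelian algebras have
complex structures. So does $\frh_3\times\R$, where $\frh_3=\langle x,y,[x,y]\rangle$ is
the Heisenberg algebra: take $\frp=\langle x+\sqrt{-1}\,y,\ [x,y]+\sqrt{-1}\,t\rangle$,
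with $t$ spanning $\R$.

\begin{lemma}\label{lem:reduction}
Suppose that $\frg_\C=\frk_\C\oplus\fru\oplus\bar\fru$, where $\frk$ is a subalgebra of
$\frg$ and $\fru$ is a complex subalgebra with $[\frk,\fru]\subseteq\fru$. If
$\frk\times\R^l$ admits a complex structure, then so does $\frg\times\R^l$.
\end{lemma}

\begin{proof}
If $\frp$ defines a complex structure on $\frk\times\R^l$, then $\frp\oplus\fru$ is a
subalgebra of $(\frg\times\R^l)_\C$ complementary to its conjugate.
\end{proof}

The standard example, which goes back to \cite{Sam}, is given by a derivation $D$ of $\frg$
that is diagonalizable over $\C$ with imaginary eigenvalues. One takes $\frk=\ker D$, and
$\fru$ is the sum of the eigenspaces whose eigenvalues have positive imaginary part.

\smallskip
Now let $\frg=F^1\supseteq F^2\supseteq\dots\supseteq F^c$ be a filtration with
$[F^i,F^j]\subseteq F^{i+j}$, where $F^k=0$ for $k>c$. The \emph{order} of $X\neq0$ is the
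largest $k$ such that $X\in F^k$, and its \emph{leading term} is its class in
$F^k/F^{k+1}\subset\gr\frg$. Given a complex structure $J$ and an integer $s\ge1$, we set
$$
Z^s_k=\text{image of }\{X\in F^k\mid JX\in F^{k+s}\}\text{ in }F^k/F^{k+1},
\qquad Z^s=\bigoplus\nolimits_k Z^s_k .
$$
In the next proof we locate the two sides of \eqref{Nij} in the filtration. The same device
is used in \cite[Section~3.1]{LUV} for the ascending central series.

\begin{lemma}\label{lem:Z}
The space $Z^s$ is a subalgebra of $\gr\frg$, and $Z^s_k=0$ for $k>c-s$.
\end{lemma}

\begin{proof}
Let $X\in F^i$ and $Y\in F^j$ satisfy $JX\in F^{i+s}$ and $JY\in F^{j+s}$. The element
$T=[X,Y]-[JX,JY]$ lies in $F^{i+j}$ and is congruent to $[X,Y]$ modulo $F^{i+j+1}$. By
\eqref{Nij}, $JT\in F^{i+j+s}$. Hence $[Z^s_i,Z^s_j]\subseteq Z^s_{i+j}$. If $k>c-s$, then
$JX\in F^{k+s}=0$ forces $X=0$.
\end{proof}

Any two finite filtrations of a vector space have a common adapted basis. We fix a basis
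$\mathcal B$ of $\frg$ adapted to both $\{F^k\}$ and $\{JF^k\}$. The leading terms of its
elements form a basis of $\gr\frg$.

\begin{definition}\label{def:jump}
An element $X\in\mathcal B$ is a \emph{jump of type $(i,j)$} if $X$ has order $i$, $JX$ has
order $j$, and $i<j$. We say that it \emph{starts} at $i$, and that it \emph{covers} the
integers $k$ with $i\le k<j$.
\end{definition}

\begin{lemma}\label{lem:parity}
The number of jumps covering $k$ is congruent to $\dim(\frg/F^{k+1})$ modulo $2$.
\end{lemma}

\begin{proof}
Let $n_{ij}$ be the number of $X\in\mathcal B$ of order $i$ such that $JX$ has order $j$.
It is the dimension of
$$
Q_{ij}=(F^i\cap JF^j)\big/\big(F^{i+1}\cap JF^j+F^i\cap JF^{j+1}\big).
$$
Since $J$ induces isomorphisms $Q_{ij}\to Q_{ji}$, and an endomorphism of $Q_{ii}$ with
square $-\mathrm{Id}$, we have that $n_{ij}=n_{ji}$ and that $n_{ii}$ is even. Therefore
$$
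\dim(\frg/F^{k+1})=\sum_{i\le k}\sum_j n_{ij}\equiv\sum_{i\le k<j}n_{ij}\pmod 2 .\qedhere
$$
\end{proof}

\section{Free nilpotent Lie algebras}\label{sec:free}

\noindent
Let $L=\bigoplus_{k\ge1}L_k$ be the free real Lie algebra on $r\ge2$ generators of degree
one. For a positively graded Lie algebra $M$ we write $M_{[c]}=M/\bigoplus_{k>c}M_k$, so
that $\frf_{r,c}=L_{[c]}$. This section is devoted to the following result.

\begin{theorem}\label{thm:free}
Let $r\ge2$, $c\ge1$ and $l\ge0$, and suppose that $\frf_{r,c}\times\R^l$ has even
dimension. Then $\frf_{r,c}\times\R^l$ admits a complex structure if and only if
$r\not\equiv2\pmod4$ or $c\le7$.
\end{theorem}

By a \emph{graded free} Lie algebra we mean a free Lie algebra on homogeneous generators of
positive degrees, finitely many in each degree. We use the Shirshov--Witt theorem in its
graded form: a graded subalgebra of a graded free Lie algebra is graded free, and any
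homogeneous basis of a graded complement of its derived algebra generates it freely
(see \cite[Chapter~2]{R}). In particular, two linearly independent homogeneous elements
freely generate a subalgebra.

\subsection{The dimensions of the layers}

Only the parities of the numbers $d_k=\dim L_k$ will matter.

\begin{lemma}\label{lem:witt}
The set of $k$ such that $d_k$ is odd is empty if $r\equiv0$, equals $\{1\}$ if $r\equiv1$,
and equals $\{1,2\}$ if $r\equiv3\pmod4$. If $r\equiv2\pmod4$, its elements not exceeding
$7$ are $2$, $4$ and $6$.
\end{lemma}

\begin{proof}
Every element of the multiplicative group $1+t\,\Z[[t]]$ is uniquely a product
$\prod_k(1-t^k)^{a_k}$ with $a_k\in\Z$, and it is a square exactly when all $a_k$ are even.
If two elements are congruent modulo $4$, their quotient has the form $1+4u$ with
$u\in t\,\Z[[t]]$. This is a square, because the series $\sqrt{1+4u}$ has integer
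coefficients. So the parities of the exponents $a_k$ depend only on the class of the element
modulo $4$.

By Witt's formula, $\prod_k(1-t^k)^{d_k}=1-rt$. For $r\equiv0,1,3$ this is congruent modulo
$4$ to $1$, $1-t$ and $(1-t^2)(1-t)^{-1}$, respectively. For $r\equiv 2$ we may take $r=2$,
where $(d_1,\dots,d_7)=(2,1,2,3,6,9,18)$.
\end{proof}

\subsection{Construction of complex structures}

We first remove the generators in pairs, one degree at a time.

\begin{lemma}\label{lem:halving}
Let $M$ be a graded free real Lie algebra and $c\ge1$. There are graded subalgebras
$M^\flat\subseteq M$ and $N\subset M_\C$ such that
$$
M_\C=M^\flat_\C\oplus N\oplus\bar N,\qquad [M^\flat,N]\subseteq N,
$$
and $M^\flat$ has at most one free generator in each degree $k\le c$. In particular,
$\dim M^\flat_k\equiv\dim M_k\pmod2$ for all $k$.
\end{lemma}

\begin{proof}
If $M$ has at most one generator in each degree $\le c$, take $M^\flat=M$ and $N=0$.
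Otherwise, let $k\le c$ be the least degree with two or more generators. We use descending
induction on $k$.

Arrange the generators of degree $k$ in pairs $(u,v)$, leaving at most one unpaired. Let $D$
be the derivation with $Du=v$ and $Dv=-u$ on each pair, and which is zero on the other
generators. It preserves the grading and is diagonalizable with imaginary eigenvalues.
Hence $M_\C=M^0_\C\oplus M^+\oplus\overline{M^+}$, where $M^0=\ker D$ and $M^+$ is the sum of
the eigenspaces whose eigenvalues have positive imaginary part.

The subalgebra $M^0$ is graded free. It coincides with $M$ in degrees less than $k$, and
$M^0_k$ is spanned by $[M^0,M^0]_k=[M,M]_k$ and the unpaired generator, if there is one.
So $M^0$ has at most one generator in each degree $\le k$. By induction we obtain
$M^0_\C=M^\flat_\C\oplus N^0\oplus\overline{N^0}$, and $N=N^0\oplus M^+$ has the required
properties.
\end{proof}

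\begin{proposition}\label{prop:two}
Let $M$ be a graded free real Lie algebra such that $\dim M_k$ is odd for at most two values
$k\le c$. Then every even-dimensional product $M_{[c]}\times\R^l$ admits a complex structure.
\end{proposition}

\begin{proof}
Put $K=M^\flat$. By Lemmas~\ref{lem:reduction} and~\ref{lem:halving}, it suffices to treat
$K_{[c]}\times\R^l$. The degrees $\le c$ of the generators of $K$ are distinct, and a single
element generates a one-dimensional algebra. Hence the two lowest of these degrees are the
two lowest $k\le c$ with $\dim K_k$ odd. If there is at most one such $k$, then
$\dim K_{[c]}\le1$ and we are done.

Suppose that there are two, say $a<b\le c$. Then $K_a=\R x$ and $K_b=\R y$, where $x,y$ are
generators, and $K_k=0$ for the other $k<b$. Also, $\dim K_{[c]}$ is even, so we may assume
$l=0$. The space $K'=\bigoplus_{k\ne b}K_k$ contains $[K,K]$, so it is a graded subalgebra.
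Its only odd-dimensional layer of degree $\le c$ is $\R x$. Applying
Lemma~\ref{lem:halving} to $K'$, and the previous paragraph to $(K')^\flat$, we find a graded
subalgebra $P=(K')^\flat_\C\oplus N$ of $K_\C$ such that, in degrees $\le c$,
\begin{equation}\label{eq:split}
P=\C x\oplus N,\qquad K_\C=\C x\oplus\C y\oplus N\oplus\bar N .
\end{equation}

The algebra $P$ is graded free over $\C$. Since $x$ spans its lowest layer, we can take $x$
as one of its free homogeneous generators. Let $\sigma\colon P\to K_\C$ be the homomorphism
that sends $x$ to $x+\sqrt{-1}\,y$ and fixes the other generators. For homogeneous $z\in P$,
the difference $\sigma(z)-z$ is a sum of terms of degree higher than that of $z$.

Let $\frp$ be the image of $\sigma(P)$ in $(K_{[c]})_\C$. It is a subalgebra, and by
\eqref{eq:split} its dimension is at most $\frac12\dim K_{[c]}$. The space $\frp+\bar\frp$
contains $x$ and $y$. Moreover, every non-zero homogeneous element of $N$ or $\bar N$ of
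degree $\le c$ is the leading term of one of its elements. By \eqref{eq:split} again,
$\frp+\bar\frp=(K_{[c]})_\C$, and so the sum is direct.
\end{proof}

\begin{corollary}\label{cor:exist}
If $r\not\equiv2\pmod4$ or $c\le7$, then every even-dimensional product
$\frf_{r,c}\times\R^l$ admits a complex structure.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:witt}, Proposition~\ref{prop:two} applies unless $r\equiv2\pmod4$ and
$c\in\{6,7\}$. In that case the odd-dimensional layers of $(L^\flat)_{[c]}$ have degrees
$2$, $4$, $6$. So the first two generators $x,y$ of $L^\flat$ have degrees $2$ and $4$. In
degrees $\le7$ they generate $\langle x,y,[x,y]\rangle$, whose layers already have the
required parities. A third generator of least degree $k\le c$ would change the parity of the
layer of degree $k$. Thus $(L^\flat)_{[c]}\cong\frh_3$, and the result follows from
Lemma~\ref{lem:reduction}.
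\end{proof}

\subsection{The obstruction}

From now on $r\equiv2\pmod4$ and $c\ge8$. We suppose that $\frg=\frf_{r,c}\times\R^l$ has a
complex structure $J$, and we look for a contradiction. Filter $\frg$ by
$$
F^k=(L_k\oplus\dots\oplus L_c)\times\R^l,\qquad 1\le k\le c .
$$
Then $\gr\frg\cong\frg$, with the abelian factor placed in degree $c$. By
Lemmas~\ref{lem:parity} and~\ref{lem:witt},
\begin{equation}\label{eq:cover}
\text{the number of jumps covering $k$ is }
\begin{cases}
\text{even} & \text{for } k=1,4,5,\\
\text{odd} & \text{for } k=2,3,6,7.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:twojumps}
Let $X$ and $Y$ be distinct jumps of types $(i,j)$ and $(i',j')$, and let
$s=\min(j-i,\,j'-i')$. There are no integers $a,b\ge1$ such that $c-s<ai+bi'\le c$.
\end{lemma}

\begin{proof}
As $i,i'<c$, the leading terms $x\in L_i$ and $y\in L_{i'}$ are linearly independent
homogeneous elements of $L$. Therefore $\ad_x^{a-1}\ad_y^{b}x$ is a non-zero element of
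$L_{ai+bi'}$. If $ai+bi'\le c$, it is non-zero in $\gr\frg$. Since $x,y\in Z^s$, it belongs
to $Z^s$, and Lemma~\ref{lem:Z} gives $ai+bi'\le c-s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
In view of Corollary~\ref{cor:exist}, it remains to reach a contradiction in the situation
above. We do it in four steps.

\smallskip\noindent
$\bullet$ \ \textsc{No jump starts at $1$.}
Otherwise there are two of them by \eqref{eq:cover}. This contradicts
Lemma~\ref{lem:twojumps} with $a=c-1$ and $b=1$.

\smallskip\noindent
$\bullet$ \ \textsc{There is a jump $X$ of type $(2,j)$ with $j\ge4$.}
By \eqref{eq:cover}, some jump covers $2$, and it starts at $2$. If every jump starting at
$2$ had type $(2,3)$, a jump covering $3$ would start at $3$. But every $c\ge8$ has the form
$2a+3b$ with $a,b\ge1$, against Lemma~\ref{lem:twojumps}. We fix such an $X$.

\smallskip\noindent
$\bullet$ \ \textsc{Any other jump of type $(i',j')$ with $i'\le c-2$ has $j'=i'+1$.}
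Indeed, $2a+i'\in\{c-1,c\}$ for some $a\ge1$. Applied to this jump and $X$,
Lemma~\ref{lem:twojumps} then excludes $s\ge2$.

\smallskip\noindent
$\bullet$ \ \textsc{Conclusion.}
Let $k_0\in\{4,5\}$ have the same parity as $c$. Put $k=k_0$ if $X$ covers $k_0$, and
$k=k_0+2$ otherwise. In the first case $X$ covers $k$ and the number of jumps covering $k$
is even. In the second case $X$ does not cover $k$ and this number is odd. So in both cases
a jump $Y\ne X$ covers $k$. Since $c\ge8$ and $k\equiv c\pmod 2$, we have $k\le c-2$. By the
previous step, $Y$ has type $(k,k+1)$. But $c=2a+k$ with $a\ge1$, which contradicts
Lemma~\ref{lem:twojumps}.
\end{proof}

Taking $l=0$ and using Lemma~\ref{lem:witt}, we obtain the list of free nilpotent Lie
algebras with a complex structure.

\begin{corollary}\label{cor:list}
The algebra $\frf_{r,c}$ admits a complex structure exactly in the following cases:
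\begin{itemize}
\item[(i)] $r\equiv0\pmod4$;
\item[(ii)] $r\equiv3\pmod4$ and $c\ge2$;
\item[(iii)] $r\equiv2\pmod4$ and $c\in\{1,4,5\}$.
\end{itemize}
\end{corollary}

\begin{remark}
The smallest even-dimensional algebra excluded by Theorem~\ref{thm:free} is
$\frf_{2,8}\times\R$, of dimension $72$. Without abelian factor it is $\frf_{2,10}$, of
dimension $226$.
\end{remark}

\section{Iwasawa nilradicals}\label{sec:iwasawa}

\noindent
Let $\frs$ be a non-compact real simple Lie algebra. Let $\frn$ be the nilpotent part of an
Iwasawa decomposition, that is, the sum of the positive restricted root spaces. In this
section we prove the following theorem.

\begin{theorem}\label{thm:iwasawa}
Suppose that $\frs$ is not isomorphic to $\mathfrak e_{6(2)}$, $\mathfrak e_{7(-5)}$ or
$\mathfrak e_{8(-24)}$, and that $\frn\times\R^l$ has even dimension. The following
conditions are equivalent:
\begin{itemize}
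\item[(i)] $\frn\times\R^l$ admits a complex structure;
\item[(ii)] $\frs\cong\mathfrak{sl}(3,\R)$, or the positive restricted roots of odd
multiplicity are pairwise orthogonal;
\item[(iii)] $\frs$ is not isomorphic to any of the following algebras:
\begin{itemize}
\item[--] $\mathfrak{so}(q,p)$ with $3\le q\le p$, or with $q=2$ and $p\ge3$ odd;
\item[--] the split forms of types $A_n$ and $C_n$ with $n\ge3$;
\item[--] the split forms of types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$.
\end{itemize}
\end{itemize}
\end{theorem}

The equivalence of (ii) and (iii) is read off the tables of restricted roots
\cite[Chapter~X, Table~VI]{H}. Indeed, all multiplicities are even for the complex simple
algebras, $\mathfrak{sl}(n,\mathbb H)$ and $\mathfrak e_{6(-26)}$. For
$\mathfrak{su}(p,q)$, $\mathfrak{sp}(p,q)$, $\mathfrak{so}^*(2n)$, $\mathfrak e_{6(-14)}$,
$\mathfrak e_{7(-25)}$, $\mathfrak f_{4(-20)}$ and $\mathfrak{so}(2,2k)$, the roots of odd
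multiplicity are the longest roots of a system of type $C$ or $BC$. For
$\mathfrak{so}(1,p)$ there is a single positive root. The remaining algebras are
$\mathfrak{sl}(3,\R)$, those listed in (iii), and the three excluded ones. Each of them has
two non-orthogonal positive roots of odd multiplicity.

We prove that (ii) implies (i) in Section~\ref{sec:iw-exist}. The rest of the section shows
that (i) fails for the algebras listed in (iii).

\subsection{Existence}\label{sec:iw-exist}

For $\mathfrak{sl}(3,\R)$ we have $\frn=\frh_3$, and there is nothing to prove. In general,
let $\mathfrak a$ be the abelian part of the Iwasawa decomposition, and let $\mathfrak t$ be
a maximal abelian subalgebra of the centralizer of $\mathfrak a$ in the compact part. Then
$\mathfrak a\oplus\mathfrak t$ is a Cartan subalgebra of $\frs$. Its complex root spaces are
one-dimensional, so the subspace of a restricted root space annihilated by $\mathfrak t$ has
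dimension at most one. The non-zero weights of $\mathfrak t$ come in conjugate pairs, so this
dimension is one exactly when the multiplicity is odd.

Let $D$ be the derivation of $\frn$ given by a generic element of $\mathfrak t$. Then
$\ker D$ is a sum of lines, one for each positive restricted root of odd multiplicity. If
these roots are pairwise orthogonal, none of them is a sum of two others, and $\ker D$ is
abelian. As $\dim\ker D\equiv\dim\frn\pmod 2$, Lemma~\ref{lem:reduction} gives a complex
structure on $\frn\times\R^l$.

\subsection{Restrictions imposed by a one-dimensional top layer}

Let $\frn=\frn_1\oplus\dots\oplus\frn_m$ be a graded real Lie algebra with $m\ge2$ and
$\frn_m=\R\,\theta$.

\begin{definition}\label{def:adm}
A subalgebra $\frh\subseteq\frn_\C$ is \emph{admissible} if $\frh+\bar\frh=\frn_\C$ and
$\theta\notin[\frh,\frh]$.
\end{definition}

If $\frp$ defines a complex structure on $\frn\times\R^l$, its projection $\frh$ to $\frn_\C$
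is admissible. Indeed, $[\frh,\frh]=[\frp,\frp]\subseteq\frp$, and $\frp$ contains no
non-zero real vector. So it suffices to rule out admissible subalgebras.

Given $\frh$, let $\frh_k\subseteq(\frn_k)_\C$ be the space of components of degree $k$ of
the elements of $\frh\cap\bigoplus_{j\ge k}(\frn_j)_\C$. Then $\gr\frh=\bigoplus_k\frh_k$ is
a graded subalgebra of $\frn_\C$.

\begin{lemma}\label{lem:adm}
Let $\frh$ be admissible. Then:
\begin{itemize}
\item[(a)] $\frh_1+\bar\frh_1=(\frn_1)_\C$; in particular,
$\dim\frh_1\ge\frac12\dim\frn_1$, and no non-zero real linear form vanishes on $\frh_1$;
\item[(b)] $\sum_{k<m}\dim\frh_k\ge\frac12(\dim\frn-1)$;
\item[(c)] $[\frh_1,\frh_{m-1}]=0$; in particular, $\ad_e^{m-1}x=0$ for all $e,x\in\frh_1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (b), project the equality $\frh+\bar\frh=\frn_\C$ to $(\frn_1)_\C$ and to
$(\frn/\frn_m)_\C$. For (c), the bracket of elements of $\frh_1$ and $\frh_{m-1}$ equals the
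bracket of their lifts to $\frh$. So it lies in $\C\,\theta\cap[\frh,\frh]=0$.
\end{proof}

We will rewrite (c) as an identity $\sum_i a_i\,df_i/f_i=0$ on $\frh_1$, with constants
$a_i$ and non-zero polynomials $f_i$. Taking residues, such an identity implies that
\begin{equation}\label{eq:residue}
\sum\nolimits_i a_i\operatorname{ord}_\pi(f_i)=0
\quad\text{for every irreducible polynomial $\pi$ on $\frh_1$.}
\end{equation}
For matrix algebras the constants will come from the formula
\begin{equation}\label{eq:binom}
\ad_e^{m-1}x=\sum_{j=1}^m(-1)^{m-j}\binom{m-1}{j-1}\,e^{j-1}\,x\,e^{m-j}.
\end{equation}

\subsection{The orthogonal algebras}

Let $Q(w)=\langle w,w\rangle$ be a non-degenerate quadratic form of any signature on
$\R^K$, where $K\ge1$, and let $s\ge2$. Extend it to
$$
V=\langle v_1,\dots,v_s\rangle\oplus\R^K\oplus\langle v_{-s},\dots,v_{-1}\rangle
$$
by adding $s$ orthogonal hyperbolic pairs $(v_i,v_{-i})$. Give $v_{\pm i}$ the degree
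$\pm(s+1-i)$, and $\R^K$ the degree $0$. We denote by $\frn(s,Q)$ the part of positive degree
of $\mathfrak{so}(V)=\Lambda^2V$. Its top layer has degree $m=2s-1$ and is spanned by
$\theta=v_1\wedge v_2$. An element of degree one is given by
$e=(t_1,\dots,t_{s-1},w)\in\R^{s-1}\oplus\R^K$, acting as follows:
$$
e\,v_{i+1}=t_iv_i,\qquad e\,u=\langle w,u\rangle v_s,\qquad
e\,v_{-s}=-w,\qquad e\,v_{-i}=-t_iv_{-i-1},
$$
for $i<s$ and $u\in\R^K$.

\begin{proposition}\label{prop:so}
Let $\frh$ be an admissible subalgebra of $\frn(s,Q)_\C$, and let $W\subseteq\C^K$ be the
projection of $\frh_1$. Then $W$ is totally isotropic and $\C^K=W\oplus\bar W$. In
particular, both indices of inertia of $Q$ are even.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:adm}~(a), $W+\bar W=\C^K$. If $W$ is totally isotropic, then
$\dim W\le K/2$, so the sum is direct. In this case $W$ is an eigenspace of a $Q$-orthogonal
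complex structure on $\R^K$, which gives the last claim. So we assume that $Q$ does not
vanish identically on $W$, and we seek a contradiction.

We view $t_1,\dots,t_{s-1}$ and $Q$ as non-zero polynomials on $\frh_1$. The coefficient of
$v_1$ in $e^m v_{-2}$ is, up to sign, the product of the $m$ factors
$$
t_1,\ \dots,\ t_{s-1},\ w,\ w,\ t_{s-1},\ \dots,\ t_2,
$$
where the two copies of $w$ are paired to give $Q(w)$. In $e^{j-1}xe^{m-j}v_{-2}$, the $j$-th
factor is replaced by the corresponding coordinate of $x$. Hence \eqref{eq:binom} and
Lemma~\ref{lem:adm}~(c) give, on $\frh_1$,
\begin{equation}\label{eq:so}
\sum_{i<s}(-1)^ib_i\,\frac{dt_i}{t_i}+(-1)^s\,\frac{b_s}{2}\,\frac{dQ}{Q}=0,
\qquad b_i=\binom{2s-2}{i-1}-\binom{2s-2}{i-2}.
\end{equation}
Here $b_i$ is the number of standard Young tableaux of shape $(2s-1-i,\,i-1)$. Thus all
$b_i$ are positive, $b_1=1$, and $b_i\ge2$ if $s\ge3$ and $2\le i\le s$.

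Divide the forms $t_i$ into classes under proportionality on $\frh_1$. By
\eqref{eq:residue}, every irreducible factor of $Q$ is proportional to some $t_i$. So $Q$ has
rank $\rho\in\{1,2\}$ on $\frh_1$, and exactly $\rho$ classes divide $Q$. We call these
classes special. By \eqref{eq:residue} again, every other class has at least two elements.
Hence there are at most $(s-1+\rho)/2$ classes.

Let $U\subseteq W$ be the common kernel of the $t_i$ on $\frh_1$. It lies in the radical of
$Q|_{\frh_1}$. So $U$ is totally isotropic and orthogonal to $W$, and $W$ contains a
non-degenerate subspace of dimension $\rho$. It follows that $\dim U\le(K-\rho)/2$ and
$$
\dim\frh_1\le\frac{s-1+\rho}{2}+\frac{K-\rho}{2}=\frac12\dim\frn_1 .
$$
By Lemma~\ref{lem:adm}~(a), equality holds. Therefore the special classes have one element,
the other classes have two, and $\dim U=(K-\rho)/2$. We now distinguish two cases.

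\smallskip\noindent
$\bullet$ \ \textsc{The case $s\ge3$.}
A class $\{t_1,t_j\}$ would give $b_j=b_1=1$, so $\{t_1\}$ is special. If $\rho=1$, then
\eqref{eq:residue} gives $b_s=b_1=1$. If $\rho=2$ and $\{t_j\}$ is the other special class, it
gives $b_j=b_s/2=b_1=1$. Both are impossible.

\smallskip\noindent
$\bullet$ \ \textsc{The case $s=2$.}
There is a single class, so $\rho=1$, $\dim U=(K-1)/2$ and $\dim\frh_1=(K+1)/2$. As $W$
contains $U$ and a non-isotropic vector, $\dim W\ge(K+1)/2$. Now $\frn_2=v_1\wedge\R^K$ and
$[(t_1,w),v_1\wedge z]=\langle w,z\rangle\,\theta$. So Lemma~\ref{lem:adm}~(c) gives
$\frh_2\subseteq v_1\wedge W^\perp$. Hence $\dim\frh_1+\dim\frh_2\le K$. This contradicts
Lemma~\ref{lem:adm}~(b), because $\dim\frn=2K+2$.
\end{proof}

\begin{corollary}\label{cor:so}
The Iwasawa nilradical of $\mathfrak{so}(q,q+K)$, $K\ge0$, has no admissible subalgebra if
$q\ge3$, or if $q=2$ and $K$ is odd.
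\end{corollary}

\begin{proof}
For $K\ge1$ this nilradical is $\frn=\frn(q,Q)$ with $Q$ definite. If $K$ is odd,
Proposition~\ref{prop:so} applies directly.

Let $K$ be even and $q\ge3$. Consider the ideal $\frn'=\frn(q-1,Q')$ of $\frn$, where $Q'$ is
the form of signature $(K+1,1)$ on $\R v_q\oplus\R^K\oplus\R v_{-q}$. It has the same top
layer as $\frn$. It is the kernel of the coordinate $w\colon\frn\to\R^K$; in particular
$\frn'=\frn$ for $K=0$. Let $\frh$ be admissible in $\frn_\C$, and write $z\in\frn'_\C$ as
$z=z_1+\bar z_2$ with $z_1,z_2\in\frh$. Since $W\cap\bar W=0$, we get $w(z_1)=w(z_2)=0$.
Hence $\frh\cap\frn'_\C$ is admissible in $\frn'_\C$. This contradicts
Proposition~\ref{prop:so}, as $Q'$ has an odd index of inertia.
\end{proof}

\subsection{The remaining split algebras}

Let $\frs$ be split of rank $n\ge2$, and grade $\frn$ by the height. Then $\theta$ is a
highest root vector, and $\frn_1$ has a basis of simple root vectors $e_\alpha$, with
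coordinates $t_\alpha$. Put $e_0=\sum_\alpha e_\alpha$, and define numbers $\varphi_\alpha$ by
$$
\ad_{e_0}^{m-1}e_\alpha=\varphi_\alpha\,\theta .
$$

\begin{lemma}\label{lem:pairs}
Suppose that all $\varphi_\alpha$ are non-zero and that $\frh$ is admissible. Then
$\dim\frh_1=n/2$. Moreover, the simple roots split into pairs $\{\alpha,\beta\}$ such that
$\varphi_\beta=-\varphi_\alpha$ and $t_\alpha$, $t_\beta$ are proportional on $\frh_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:adm}~(a), no $t_\alpha$ vanishes identically on $\frh_1$. If all the
coordinates of $e\in\frh_1$ are non-zero, an element of the complex adjoint torus carries
$e_0$ to $e$. So $\ad_e^{m-1}x$ is a non-zero multiple of
$\sum_\alpha\varphi_\alpha\,t_\alpha(x)/t_\alpha(e)$ times $\theta$. By
Lemma~\ref{lem:adm}~(c), $\sum_\alpha\varphi_\alpha\,dt_\alpha/t_\alpha=0$ on $\frh_1$.

By \eqref{eq:residue}, the $\varphi_\alpha$ add up to zero over each class of proportional
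forms $t_\alpha$. So each class has at least two elements. The $t_\alpha$ span $\frh_1^*$,
so $\dim\frh_1$ is at most the number of classes, which is at most $n/2$.
Lemma~\ref{lem:adm}~(a) forces equality, and every class is a pair.
\end{proof}

\begin{proposition}\label{prop:split}
If $\frs$ is split of type $A_n$ or $C_n$ with $n\ge3$, or of exceptional type, then
$\frn_\C$ has no admissible subalgebra.
\end{proposition}

\begin{proof}
Suppose that $\frh$ is admissible. We use the numbering of the simple roots in \cite{Bo}, and
we give the numbers $\varphi_i$ up to a common non-zero factor.

\smallskip\noindent
$\bullet$ \ \textsc{Type $C_n$.}
Here $m=2n-1$. Apply \eqref{eq:binom} in the standard representation and take the upper
right entry. The $i$-th simple root occurs at the positions $j=i$ and $j=2n-i$, so
$$
\varphi_i=2(-1)^i\binom{2n-2}{i-1}\quad(i<n),\qquad
\varphi_n=(-1)^n\binom{2n-2}{n-1}.
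$$
For $n\ge3$ we have $|\varphi_1|=2<|\varphi_i|$ for all $i>1$, against
Lemma~\ref{lem:pairs}.

\smallskip\noindent
$\bullet$ \ \textsc{Type $A_n$.}
Here $m=n$, and \eqref{eq:binom} gives $\varphi_i=(-1)^i\binom{n-1}{i-1}$. By
Lemma~\ref{lem:pairs}, $n$ is even and $\frh_1$ is defined by equations
$t_{n+1-i}=\kappa_it_i$, $i\le n/2$, with $\kappa_i\ne0$. Conjugating $\gr\frh$ by a complex
diagonal matrix preserves (b) and (c) of Lemma~\ref{lem:adm}, so we may assume that all
$\kappa_i=-1$. Then $\frh_1$ is spanned by the simple root vectors of the algebra
$\mathfrak{so}(n+1,\C)$ of matrices that are skew-symmetric about the antidiagonal. Hence
$\gr\frh$ contains the algebra $\fru$ of strictly upper triangular matrices in
$\mathfrak{so}(n+1,\C)$, of dimension $n^2/4$.

We have $\mathfrak{sl}(n+1,\C)=\mathfrak{so}(n+1,\C)\oplus S$, where $S$ is an irreducible
module with highest weight vector $\theta$. Suppose that $\frh_k\cap S\ne0$ for some $k<m$.
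Bracketing repeatedly with elements of $\frh_1$, we reach a highest weight vector of $S$.
This gives $\theta\in[\frh_1,\frh_{m-1}]$, against Lemma~\ref{lem:adm}~(c). So
$\frh_k\subseteq\fru$ for all $k<m$. Now Lemma~\ref{lem:adm}~(b) yields
$n^2/4\ge(n^2+n-2)/4$, that is, $n\le2$.

\smallskip
For the exceptional types we use the principal triple \cite{K}. Let $f_\alpha$ be negative
simple root vectors with $[e_\alpha,f_\alpha]=\alpha^\vee$, and write the sum of the positive
coroots as $\sum_\alpha c_\alpha\alpha^\vee$. Then $e_0$ and
$f_0=\sum_\alpha c_\alpha f_\alpha$ generate a copy of $\mathfrak{sl}_2$. Its weight on a root
space is twice the height of the root.

\smallskip\noindent
$\bullet$ \ \textsc{Type $G_2$.}
The layers of $\frn$ have dimensions $2,1,1,1,1$. There is $e\in\frh_1$ with both coordinates
non-zero, and it is conjugate to $e_0$ under the torus. By the representation theory of
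$\mathfrak{sl}_2$, the map $\ad_e\colon(\frn_k)_\C\to(\frn_{k+1})_\C$ is onto, hence
bijective for $k=2,3,4$. So Lemma~\ref{lem:adm}~(c) gives $\frh_2=\frh_3=\frh_4=0$, and
Lemma~\ref{lem:adm}~(b) would require $2\ge5/2$.

\smallskip\noindent
$\bullet$ \ \textsc{Types $F_4$, $E_6$, $E_7$, $E_8$.}
Define a linear form $\Phi$ on the Cartan subalgebra by $\ad_{e_0}^mH=\Phi(H)\,\theta$. On
the fundamental coweights we have $[e_0,\omega_\alpha^\vee]=-e_\alpha$, so
$\Phi(\omega_\alpha^\vee)=-\varphi_\alpha$.

The operator $\Omega=\ad_{f_0}\ad_{e_0}$ acts by $k(k+1)$ on the zero weight vector of an
irreducible $\mathfrak{sl}_2$-module of highest weight $2k$. Exactly one irreducible summand
of $\frs_\C$ has highest weight $2m$, and the others have smaller highest weights. Hence
$\Phi$ is non-zero, and up to a factor it is the only linear form with
$\Phi\circ\Omega=m(m+1)\,\Phi$. Since $\Omega(\omega_\alpha^\vee)=c_\alpha\alpha^\vee$, the
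vector $(\varphi_\alpha)$ spans the space of solutions of
\begin{equation}\label{eq:eigen}
m(m+1)\,\varphi_\alpha=c_\alpha\sum\nolimits_\beta\langle\beta,\alpha^\vee\rangle\,\varphi_\beta
\qquad(\alpha\text{ simple}).
\end{equation}
The values of $m$ and $c_\alpha$ can be found in \cite{Bo}. Substitution in \eqref{eq:eigen}
confirms the following table:
$$
\begin{array}{c|c|l}
F_4 & m=11 & c=(22,\,42,\,30,\,16)\\
 & & \varphi=(7,\,-28,\,25,\,-4)\\[2pt] \hline
E_6 & m=11 & c=(16,\,22,\,30,\,42,\,30,\,16)\\
 & & \varphi=(4,\,-14,\,-25,\,56,\,-25,\,4)\\[2pt] \hline
E_7 & m=17 & c=(34,\,49,\,66,\,96,\,75,\,52,\,27)\\
 & & \varphi=(143,\,-588,\,-1001,\,2496,\,-1375,\,364,\,-39)\\[2pt] \hline
E_8 & m=29 & c=(92,\,136,\,182,\,270,\,220,\,168,\,114,\,58)\\
 & & \varphi=(7774,\,-34884,\,-57967,\,153387,\,-94622,\,31556,\,-5681,\,437)
\end{array}
$$
In each case all $\varphi_\alpha$ are non-zero, and the largest absolute value occurs only
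once. This contradicts Lemma~\ref{lem:pairs}.
\end{proof}

Corollary~\ref{cor:so} and Proposition~\ref{prop:split} cover all the algebras listed in
(iii), so the proof of Theorem~\ref{thm:iwasawa} is complete. None of the three excluded real
forms is split, and we obtain the following consequence.

\begin{corollary}\label{cor:borel}
Let $\frn$ be the nilradical of a Borel subalgebra of a split real simple Lie algebra
$\frs$. Then $\frn\times\R^l$ admits a complex structure for some $l\ge0$ if and only if
$\frs$ is $\mathfrak{sl}(2,\R)$ or $\mathfrak{sl}(3,\R)$. In particular, for $n\ge4$ the
group of real upper unitriangular $n\times n$ matrices has no left-invariant complex
structure, and neither does its product with $\R^l$.
\end{corollary}

\begin{remark}
The answer depends on the real form. The Iwasawa nilradicals of $\mathfrak{sl}(2n,\R)$ and
$\mathfrak{su}(n,n)$ have the same complexification. For even $n$ both have even dimension,
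and by Theorem~\ref{thm:iwasawa} only the second one admits a complex structure.
\end{remark}

\end{document}
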